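\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Js}{J^{\sharp}}
\newcommand{\cX}{\check X}
\newcommand{\cY}{\check Y}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}
\title{Instanton homology for unoriented $SL(4)$ webs and foams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Khovanov, Przytycki, Robert and Silvero asked whether unoriented $SL(4)$ webs are related to gauge theory, as their $SL(3)$ counterparts are. We construct an instanton homology for $SL(4)$ webs in $\R^3$ and determine exactly when it vanishes. We show that its equivariant version has rank equal to the number of 4-colorings, and that its value on closed foams is the combinatorial evaluation. The main step is a closed formula for the Kronheimer--Mrowka instanton invariant of an arbitrary $SL(3)$ foam in an arbitrary closed oriented 4-manifold.
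\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Robert--Wagner formula \cite{RW20} evaluates a closed foam in $\R^3$ as a sum, over its colorings, of rational functions built from Euler characteristics of surfaces. The universal construction \cite{BHMV95} turns such an evaluation into state spaces of planar graphs. For oriented foams these spaces are well understood and lead to link homology. For unoriented foams they are tied to edge colorings of planar graphs, and much less is known.

The unoriented $SL(3)$ theory of Khovanov and Robert \cite{KR21} has its origin in gauge theory. Kronheimer and Mrowka \cite{KM19b} defined an $SO(3)$ instanton homology $\Js$ for trivalent graphs in 3-manifolds, functorial for foams in 4-manifolds. They proved that in $\R^3$ it vanishes only on graphs with an embedded bridge. For planar graphs, they later showed that a deformation of $\Js$ has rank equal to the number of Tait colorings \cite{KM19a}. Boozer \cite{Boo21,Boo23} compared $\Js$ with the combinatorial theory and found that the two functors differ. An $SU(3)$ version appears in \cite{KM25}.

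Unoriented $SL(4)$ webs and foams were introduced by Khovanov, Przytycki, Robert and Silvero \cite{KPRS23}, together with a count $t_4$ of colorings and an evaluation $\tau$. They asked whether these objects have a similar connection to gauge theory. The present paper shows that they do.

Section~\ref{sec:covers} sets up the dictionary. The relevant group is $PO(4)$, which is the wreath product of $SO(3)$ with $\Z/2$. Accordingly, we pass to the double cover branched along the thin part of a web or foam, and use $SO(3)$ connections that are singular along the preimage of the thick part.

Even for planar webs these covers are complicated, so we need to understand $\Js$ in general 3- and 4-manifolds. In Section~\ref{sec:equivariant} we refine $\Js$ to a theory $\bJ$ that is equivariant for a Klein four-group. In Section~\ref{sec:surgery} we show that, after localization, surgery on a cobordism changes its map only by an invertible scalar. This gives a formula for the invariant of any closed dotted $SL(3)$ foam $\Sigma$ in any closed connected oriented 4-manifold $X$ (Theorem~\ref{thm:formula}):
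\begin{equation}\label{eq:main}
\bJ(X,\Sigma)=(X_1X_2X_3)^{\,b^+(X)-b^1(X)}\sum_{\rho}
\frac{\prod_{\text{dots }p}\rho(p)}
{\prod_{k=1}^3X_k^{\chi(\Sigma_k)/2+\Sigma_k\cdot\Sigma_k/4}} .
\end{equation}
Here $X_1+X_2+X_3=0$, the sum is over flat connections with holonomy in the Klein four-group, and $\Sigma_1,\Sigma_2,\Sigma_3$ are the bicolored surfaces of $\rho$. The Kronheimer--Mrowka invariant $\Js(X,\Sigma)$ is the constant term. In particular, instantons of positive action always cancel, and a foam in $\R^4$ with nonzero invariant is Tait colorable. The same method computes the rank of $\bJ$ (Theorem~\ref{thm:rank}). It extends the lower bound on $\dim\Js$ by the number of Tait colorings from planar graphs to all spatial ones.

In Section~\ref{sec:sl4} we define the $SL(4)$ instanton homology $J_4$ and its equivariant version $\bJ_4$. By Theorem~\ref{thm:sl4}, $\bJ_4$ agrees on closed foams with $\tau$ at $E_1=E_4=0$, and $\bJ_4(\Gamma)$ has rank $t_4(\Gamma)$. The non-equivariant state space of a planar web is therefore a subquotient of $J_4(\Gamma)$, and
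\[
\dim\tau_{\F_2}(\Gamma)\ \le\ t_4(\Gamma)\ \le\ \dim J_4(\Gamma).
\]
Section~\ref{sec:nonvanishing} proves the non-vanishing theorem: $J_4(\Gamma)=0$ if and only if $\Gamma$ has an embedded bridge or an embedded odd cut with fewer than four thin edges (Theorem~\ref{thm:nonvanishing}).

Several ingredients come from earlier work. Equivariant instanton homology was developed in other settings in \cite{AB96,ME19,DS19}. We use the Borel construction of \cite{SS10}, an instance of Floer homology of families \cite{Hut08}. The operators attached to loops go back to Donaldson \cite{Don86}, and our use of their eigenspaces follows the edge decomposition of \cite{KM19a}. Using cancelling handles to show that surgeries act invertibly is a familiar idea in topological field theory; compare \cite{SP18,Reu23}.

Our results do not give a new proof of the Four-Color Theorem, since a nonzero module $\bJ_4(\Gamma)$ might be torsion. We leave the following questions open.
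\begin{itemize}
\item What is the torsion of $\bJ_4(\Gamma)$ for a planar web $\Gamma$?
\item Is there a gauge-theoretic meaning for the evaluation with $E_1\neq0$?
\item Is there a non-vanishing theorem for unoriented $SL(N)$ webs with $N\ge5$?
\end{itemize}

\section{Webs, foams and double covers}\label{sec:covers}

Let $\F=\F_2$ and $A=\F[X_1,X_2,X_3]/(X_1+X_2+X_3)$, with $\deg X_i=1$. Put
\[
w_2=X_1X_2+X_1X_3+X_2X_3,\qquad w_3=X_1X_2X_3,\qquad X_4=0 .
\]
Write $\Lambda$ for the power series completion of $A$ and $\K$ for its field of fractions. The additive group $V=\{0,X_1,X_2,X_3\}$ is identified with the diagonal subgroup of $SO(3)$, the element $X_k$ being the half-turn about the $k$-th axis.

\subsection{Bifolds and their colorings}
Following \cite{KM19b}, a \emph{bifold} is the orbifold, with cone angle $\pi$, defined by a trivalent graph in an oriented 3-manifold, $\cY=(Y,K)$, or by an $SL(3)$ foam in an oriented 4-manifold, $\cX=(X,\Sigma)$. The isotropy groups in dimension four are $H=1,\ \Z/2,\ (\Z/2)^2,\ (\Z/2)^3$. Their strata have dimensions $n(H)=4,2,1,0$.

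\begin{definition}
A \emph{coloring} of a bifold $(X,\Sigma)$, of either dimension, is a homomorphism $\rho\colon H_1(X\setminus\Sigma;\F)\to V$ that is nonzero on every meridian.
\end{definition}

In a sphere this is a Tait coloring. In general it is a flat $SO(3)$ bundle that splits as a sum $L_1\oplus L_2\oplus L_3$ of real line bundles. For a point $p$ of a facet, $\rho(p)$ denotes the value of $\rho$ on the meridian at $p$.

Let $\cX$ be compact and four-dimensional. The bundle $L_k$ defines a double cover of $X$. It is branched along the surface $\Sigma_k$ formed by the facets whose color is not $X_k$. Let $\iota_k$ be half the sum of the Euler characteristic and the signature of the anti-invariant part of the real cohomology of this cover. The number $\iota_k$ is additive under gluing along boundary components. If $X$ is closed and connected, and $h^0,h^1,h^+$ are the anti-invariant Betti numbers, the signature formula for branched covers gives
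\begin{equation}\label{eq:iota}
\iota_k=h^0-h^1+h^+=1-b^1(X)+b^+(X)-\tfrac12\chi(\Sigma_k)-\tfrac14\Sigma_k\cdot\Sigma_k .
\end{equation}
In this case we define the \emph{weight} $\wt(\cX,\rho)=\prod_{k=1}^3X_k^{\iota_k-1}$.

Bifolds do not have transverse double points, so we need a way to remove them. The unoriented Hopf link bounds two Hopf bands. Let $N_=\subset B^4$ be the one whose branched double cover is negative definite. Let $N_{\neq}\subset B^4$ be the foam obtained by attaching a disk to the core circle of $N_=$.

\begin{lemma}\label{lem:double}
A coloring of the Hopf link extends over $N_=$ if and only if its two colors are equal, and over $N_{\neq}$ if and only if they differ. The extension is unique, and it has the same numbers $\iota_k$ as the cone on the link.
\end{lemma}
\begin{proof}
Only the last claim needs an argument. If $L_k$ is trivial on the link complement, then $\iota_k=1/2$ for both the cone and the filling. Otherwise $\iota_k=0$ for the cone. In the filling, $\Sigma_k$ is then a disk or the band $N_=$. The anti-invariant cohomology is zero in the first case and a negative definite line in degree two in the second. So $\iota_k=0$ again.
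\end{proof}

\begin{lemma}\label{lem:bounds}
Every closed connected colored 3-dimensional bifold bounds a compact connected colored bifold.
\end{lemma}
\begin{proof}
Choose a framed link in $Y\setminus K$ on which surgery gives $S^3$. Attach the corresponding 2-handles, and make a cocore singular whenever $\rho$ is nonzero on the attaching circle. This is a colored cobordism to a Tait colored graph in $S^3$. Unzip each edge of color $X_3$ that joins two vertices, matching equal colors, to obtain a colored link. The link bounds immersed disks, and Lemma~\ref{lem:double} removes their double points.
\end{proof}

\subsection{$SL(4)$ webs and foams}
We recall the definitions of \cite{KPRS23}. From now on, the unqualified words \emph{web} and \emph{foam} refer to these objects.

A web has thin and thick edges, trivalent vertices of types $112$ and $222$, and \emph{defects} on thick edges. A coloring assigns a pigment in $\{1,2,3,4\}$ to each thin edge and a pair of pigments to each thick edge. At a $112$-vertex the pair consists of the two adjacent pigments. At a $222$-vertex one sees the three pairs contained in a triple. Across a defect the pair is replaced by its complement. The number of colorings is $t_4(\Gamma)$.

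A foam has seams of types $112$ and $222$, defect lines, and singular vertices of types $1^42^2$, $1^32^3$ and $2^6$. Each $2^6$ vertex carries a specification, which says whether three or four pigments are to appear around it. For a coloring $c$ of a closed foam $F$, let $F_{ij}$ be the surface where exactly one of the pigments $i,j$ occurs. Let $P(F,c)$ be the product of the decorations, evaluated on the variables of their pigments. We allow webs in $\R^3$ and foams in $\R^4$, with the same local models, and set
\begin{equation}\label{eq:tau}
\tau(F)=\sum_c\frac{P(F,c)}{\prod_{i<j}(X_i+X_j)^{\chi(F_{ij})/2+F_{ij}\cdot F_{ij}/4}} .
\end{equation}
For $F\subset\R^3$ the self-intersections vanish. Then \eqref{eq:tau} is the evaluation of \cite{KPRS23}, with the elementary symmetric functions specialized to $(E_1,E_2,E_3,E_4)=(0,w_2,w_3,0)$. For a planar web $\Gamma$ and $S=\F,\Lambda$ or $\K$, we write $\tau_S(\Gamma)$ for the resulting state space over $S$. Here $X_i\mapsto0$ in $\F$.

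\begin{definition}
A web is \emph{simple} if it has no $222$-vertices and no thick circles. A foam between simple webs is \emph{simple} if it has no $222$ seams, every thick facet is adjacent to a seam, and all dots lie on thin facets.
\end{definition}

This restriction loses nothing in the planar theory. By the direct sum decompositions of \cite[Section 4]{KPRS23}, thick circles can be removed and each $222$-vertex can be replaced by a thin triangle. The next lemma does the same for foams.

\begin{lemma}\label{lem:simple}
A foam with simple boundary can be replaced, inside any closed foam and without changing $\tau$, by a linear combination of simple foams.
\end{lemma}
\begin{proof}
In each thick region insert a bubble made of two thin disks, with a dot on one of them. If the region is colored $\{i,j\}$, the two colorings of the bubble contribute $(X_i+X_j)/(X_i+X_j)=1$. Move the decorations of the region to the bubble.

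Complementing the colors along a triangle exchanges the two kinds of colorings of the thick tetrahedron. So, after adding small defect circles, we may assume that every $2^6$ vertex uses four pigments.

Now drill out the $222$ seams and line the resulting tubes with thin facets, so that each $222$-vertex of a cross-section becomes a thin triangle. Four tubes meet at a former $2^6$ vertex, and a tube opens into the thin surface at a former $1^32^3$ vertex. Where a defect line crossed a seam, span the tube by a thick disk, which creates three $1^42^2$ vertices, and let the defect line run across this disk. If the walls below the disk have pigments $i,j,k$, and the defect line joins the facets $\{i,j\}$ and $\{j,k\}$, then the walls above are forced to have pigments $k,l,i$. Thus colorings before and after drilling correspond bijectively. In each local model every nonempty $F_{ij}$ is a disk, both before and after. Hence the summands of \eqref{eq:tau} are unchanged.
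\end{proof}

\subsection{The double cover}
The thin edges of a simple web $\Gamma$ form a link $\Theta$. The thick edges form disjoint arcs with ends on $\Theta$, which we call \emph{rungs}. Let $\epsilon_e\in\F$ be the parity of the number of defects on a rung $e$. Fix a small unknot $O$ far from $\Gamma$.

\begin{definition}
The bifold $\cY(\Gamma)=(Y,K)$ consists of the double cover $Y$ of $S^3$ branched along $\Theta\sqcup O$ and the link $K$ of preimages $K_e$ of the rungs. Its base point is a fixed lift of a point near $O$.
\end{definition}

Along a singular circle or facet, an orbifold $SO(3)$ bundle has an \emph{axis line bundle} $L$, fixed by the isotropy group. A connection on $\cY(\Gamma)$ is \emph{compatible} if $w_1(L)[K_e]=\epsilon_e$ for every rung $e$.

For a simple foam $F\subset S^3\times[0,1]$ the thin facets form a surface $\Theta$. Take the double cover branched along $\Theta\sqcup(O\times[0,1])$. The thick facets lift to a surface with one transverse double point over each $1^42^2$ vertex. Replace this point by $N_=$ if an even number of defect lines pass through the vertex, and by $N_{\neq}$ otherwise. The result is a bifold cobordism $\cX(F)$.

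An embedded arc $\alpha$ in a thick facet, with both ends on seams, lifts to a circle $\tilde\alpha$ with an annular neighborhood. A connection on $\cX(F)$ is \emph{compatible} if, for all such arcs, $w_1(L)[\tilde\alpha]$ is the parity of the number of crossings of $\alpha$ with defect lines. It suffices to impose this for a finite set of arcs generating the relative homology.

Finally, join each dot of $F$ to $O\times[0,1]$ by an arc. The arc lifts to a loop $\gamma$. Its mod 2 homology class in the nonsingular part does not depend on the arc, because the two lifts of a thick meridian encircle the same connected surface.

\begin{proposition}\label{prop:dictionary}
Compatible colorings of $\cY(\Gamma)$, respectively $\cX(F)$, are in bijection with colorings of $\Gamma$, respectively $F$. For a dot on a facet of pigment $i$ one has $\rho(\gamma)=X_i$.

More generally, compatible flat connections on $\cY(\Gamma)$, framed at the base point, correspond to homomorphisms $\pi_1(S^3\setminus\Gamma)\to PO(4)$ with the following properties. Each thin meridian maps to the reflection along a line. The two lines at a vertex are orthogonal. The planes that they span at the two ends of a rung $e$ are equal if $\epsilon_e=0$ and orthogonal if $\epsilon_e=1$.
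\end{proposition}
\begin{proof}
The action on $\Lambda^+\R^4\oplus\Lambda^-\R^4$ identifies $PO(4)$ with $(SO(3)\times SO(3))\rtimes\langle s\rangle$. Here $s$ is the reflection along the fourth axis, and it exchanges the factors. The reflections are exactly the involutions outside the identity component.

Let $\pi$ be the orbifold fundamental group of the cover. The group of $\Gamma\sqcup O$, with all meridians of order two, is $\pi\rtimes\langle s\rangle$, where $s$ is now the meridian of $O$. A homomorphism $\rho\colon\pi\to SO(3)$ extends to it by $g\mapsto(\rho(g),\rho(sgs))$ and $s\mapsto s$. Every homomorphism to $PO(4)$ that fixes $s$ and sends thin meridians to reflections arises uniquely in this way.

The product of two reflections has order two if and only if their lines are orthogonal. In that case it determines the unordered pair $\{\Pi,\Pi^\perp\}$, where $\Pi$ is the plane of the two lines. The axis $L\subset\Lambda^+\R^4$ is spanned by the sum of the area forms of $\Pi$ and $\Pi^\perp$. The circle $K_e$ is represented by the product of two thin meridians, one from each end of $e$. This product preserves both area forms if the two lines lie in the same plane of the pair, and reverses both otherwise. This proves the second statement.

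The four coordinate reflections are the elements $(X_i,X_i)s$. They generate the abelian group $V\times\langle s\rangle$. If $\rho$ takes values in $V$, every thin meridian maps to one of them, and the thin meridians normally generate. So a coloring of the cover is an assignment of pigments to thin edges, with pigment 4 on $O$, such that the pairs at the ends of each rung are equal or complementary. Compatibility decides between these two cases as the defects require. The same argument applies to foams, using the arcs $\alpha$ and Lemma~\ref{lem:double}. The loop $\gamma$ is the product of a thin meridian with $s$, so $\rho(\gamma)=X_i$.
\end{proof}

\section{Equivariant state spaces}\label{sec:equivariant}

We use the version of $\Js$ from \cite[Section 2]{KM19a}. Let $\cY$ be a closed connected bifold with a framed base point. Then $\Js(\cY)$ is the Floer homology over $\F$ of the space $\mathcal B^\sharp(\cY)$ of connections on $\cY\#(S^3,\theta)$ that are marked near the theta graph $\theta$. Cobordisms carry a framed arc joining the base points. We need the following facts from \cite{KM19b}.

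\begin{enumerate}
\item[(J1)] The critical set is the space of homomorphisms $\pi_1(Y\setminus K)\to SO(3)$ sending meridians to involutions. If it is Morse--Bott, then $\dim\Js(\cY)$ is at most the number of critical points of any Morse function on it.
\item[(J2)] $\Js$ takes connected sums to tensor products.
\item[(J3)] A dot acts through the class $u=w_1(L)$, and $u^3=0$ on $\Js$.
\item[(J4)] The dimension of a moduli space of action $\kappa$ is $8\kappa$ plus a constant. Bubbling has codimension at least two, except at tetrahedral points. There it has codimension one, and the ends occur in groups of four.
\end{enumerate}

The group $G=H^1(S^3\setminus\theta;\F)$ acts on $\mathcal B^\sharp$ by changing the marking, and the action preserves the equations. The stabilizer of a marked connection is the automorphism group of the underlying unmarked one. So the fixed points are the connections with holonomy $V$. Labeling the edges of $\theta$ by $X_1,X_2,X_3$ identifies these with the colorings of $\cY$, and identifies $G$ with $V$. The same holds on cobordisms. We have $H^*(BG;\F)=A$, where $X_k$ is the character by which $G$ acts on $L_k$.

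\begin{proposition}\label{prop:borel}
There is a functor $\bJ$ from bifolds and their cobordisms to finitely generated $\Lambda$-modules, with a natural transformation $\bJ\to\Js$. On $\bJ(S^3)=\Lambda$ this transformation takes the constant term. Moreover:
\begin{enumerate}
\item $\rk_\Lambda\bJ(\cY)\le\dim\Js(\cY)$.
\item Cobordisms may carry commuting insertions $y_\gamma$, which depend linearly on $\gamma\in H_1(X\setminus\Sigma;\F)$. For a meridian $\gamma$, the insertion $y_\gamma$ is a dot.
\item Cobordisms may carry conditions $w_1(L)[\lambda]=\epsilon$, for two-sided circles $\lambda$ in facets. On product cobordisms these are projections to direct summands, and (1) holds for each summand.
\item Let $N$ be a compact 4-dimensional sub-bifold in the interior of a cobordism $\cX$. Suppose that $N$ misses the base arc and has connected boundary and connected complement. Then $\bJ(\cX)$ is a $\Lambda$-linear function of the relative invariant $[N]\in\bJ(\partial N)$, and this function depends only on the complement of $N$.
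\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ act freely on $E_r=S^r\times S^r$, with quotient $B_r=\R P^r\times\R P^r$. We take the Floer homology of the family $E_r\times_G\mathcal B^\sharp\to B_r$, as in \cite{Hut08,SS10}. Give $B_r$ its standard perfect Morse--Smale flow. Choose a $G$-equivariant family of holonomy perturbations over $E_r$, extending the one over $E_{r-1}$. Near the critical points, take it to be a translate of one fixed regular perturbation. The complex $C_r$ is generated by pairs consisting of a critical point of $B_r$ and a critical point in the fiber. Its differential counts rigid pairs consisting of a flow line in $B_r$ and a solution of the perturbed anti-self-duality equation over that line. Cobordism maps count such pairs on the cobordism.

The analysis is that of \cite{KM19b} with a compact parameter space. Since $G$ acts freely on $E_r$, equivariance puts no local constraint on the perturbations, so transversality holds generically. The index bounds the action by (J4). The only ends of one-dimensional moduli spaces not caused by breaking come from tetrahedral bubbles, and these cancel in groups of four. The usual counts of ends therefore give $d^2=0$, independence of choices, and the composition law.

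The ring $H^*(B_r)$ acts by requiring the flow line to meet a cycle. There are surjections $C_{r+1}\to C_r$, and $C_0$ computes $\Js$. Put $\bJ=\varprojlim H(C_r)$. Filtering by the Morse index in the base gives a convergent spectral sequence of $A$-modules that starts from $\Js(\cY)\otimes A$. This proves finite generation and (1). For $S^3$ there is a single critical point, which is nondegenerate and fixed by $G$, so $\bJ(S^3)=\Lambda$.

For (2), let $\mathbb E$ be the universal bundle and put $y_\gamma=w_2(\mathbb E)/[\gamma]$. This is the first Stiefel--Whitney class of an equivariant real line bundle. We cut moduli spaces down by a generic section, as in \cite[Section 4.3]{KM19a}. The section depends only on the point of $E_r$ and on the connection near a graph in the nonsingular part. Different insertions use disjoint graphs. Linearity follows by tensoring line bundles. On a meridian, $\mathbb E=L\oplus(L^\perp\otimes\mu)$, with $\mu$ the M\"obius bundle. Hence $y_\gamma=w_1(L^\perp)=u$.

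The conditions in (3) select components of the space of connections and are unaffected by tetrahedral bubbles. So all of the above respects them.

For (4), attach an orbifold 1-handle joining vertices of two copies of $\theta$. This gives a cobordism from $(\cY_1\#\theta)\sqcup(\cY_2\#\theta)$ to $\cY_1\#\cY_2\#\theta$, on which $G$ acts compatibly with all three ends. Counting solutions over Y-shaped flow trees in $B_r$ defines a product
\[
\bJ(\cY_1)\otimes_\Lambda\bJ(\cY_2)\to\bJ(\cY_1\#\cY_2).
\]
It is natural for cobordisms, since their handles are attached away from $\theta$. The element $1\in\bJ(S^3)$ is a unit for it, since capping that end produces a cylinder. Now join $N$ to the incoming end $\cY$ of $\cX$ by an arc. This factors $\cX$ through $\cY\#\partial N$. The first factor induces $x\mapsto x\cdot[N]$, and the second depends only on the complement of $N$.
\end{proof}

A closed connected bifold $\cX$ gives a cobordism from $S^3$ to $S^3$. For a monomial $z$ in the classes $y_\gamma$ we obtain an invariant $\bJ(\cX;z)\in\Lambda$. Write $\rho(z)$ for the result of substituting $\rho(\gamma)$ for each $y_\gamma$.

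\begin{proposition}\label{prop:leading}
There is a finite decomposition $\bJ(\cX;z)=\sum_{\kappa\ge0}\bJ^\kappa(\cX;z)$. The term $\bJ^\kappa(\cX;z)\in A$ is homogeneous of degree $\deg z-d_0-8\kappa$, where $d_0$ depends only on $\cX$. The leading term is
\[
\bJ^0(\cX;z)=\sum_{\text{colorings }\rho}\wt(\cX,\rho)\,\rho(z).
\]
If conditions on $w_1(L)$ are imposed, the sum is over the colorings that satisfy them.
\end{proposition}
\begin{proof}
No perturbation is needed on the ends, so the moduli spaces are sorted by their action $\kappa$ and have dimension $d_0+8\kappa$. For $\kappa<0$ they are empty when the perturbations are small. This gives the decomposition and the degrees.

For $\kappa=0$ the unperturbed moduli space consists of flat connections and is compact. Choose a $G$-equivariant finite-dimensional reduction near it, as in \cite{CMS03}: a $G$-manifold $U$, a $G$-vector bundle over $U$, and an equivariant section with this zero set. Counting perturbed solutions over the cycles of $B_r$ computes the equivariant integral over $U$ of $z$ times the compactly supported Euler class of the section. We apply the localization theorem for elementary abelian 2-groups \cite[Chapter 3]{AP93}.

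The fixed zeros are the colorings. At a coloring, the deformation complex is the sum of the complexes of $L_1,L_2,L_3$, and $G$ acts on these by $X_1,X_2,X_3$. The trivial character does not occur. So the zero is isolated and transverse within $U^G$, and it contributes $\prod_kX_k^{-\operatorname{ind}L_k}$. The index is computed on $\cX\#(S^4/V)$. Since $\iota_k(S^4/V)=0$, it equals $1-\iota_k$, and the contribution is $\wt(\cX,\rho)$. Finally, $y_\gamma$ restricts at this point to $\sum_kw_1(L_k)[\gamma]\,X_k=\rho(\gamma)$.
\end{proof}

It remains to show that the terms with $\kappa>0$ vanish. Those moduli spaces are not compact, so localization does not apply to them directly.

\section{Surgery relations and localization}\label{sec:surgery}

Write $\bJ_\K=\bJ\otimes_\Lambda\K$.

\subsection{Decomposition by colorings}

\begin{lemma}\label{lem:quartic}
In $\bJ_\K$, every insertion $y_\gamma$ is a root of
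\[
f(y)=y^4+w_2y^2+w_3y=\prod_{v\in V}(y+v).
\]
\end{lemma}
\begin{proof}
Let $y$ correspond to the circle factor of $S^1\times S^3$, and put $m_j=\bJ(S^1\times S^3;y^j)$. Here $d_0=3$ and the leading term is $\sum_{v\in V}v^j/w_3$. The action lies in $\frac14\Z$, because the $V$-cover of $(S^1\times S^3)\#(S^4/V)$ is a manifold with no second cohomology. Proposition~\ref{prop:leading} gives
\[
m_0=m_1=m_2=m_4=0,\qquad m_3=1,\qquad m_5=w_2+c,\qquad m_6=w_3+\ell,
\]
with $c\in\F$ and $\ell$ linear. The rotation of $\theta$ of order three permutes the $X_k$ cyclically and preserves $m_6$. Hence $\ell=0$.

The critical set of $S^1\times S^2$ is a Morse--Bott copy of $SO(3)$, so $\dim\bJ_\K(S^1\times S^2)\le4$. The classes $y^j[S^1\times D^3]$, $0\le j\le3$, pair with their mirror images by the invertible matrix $(m_{i+j})$. They therefore form a basis. By Proposition~\ref{prop:borel}(4), all $y_\gamma$ satisfy one and the same monic quartic. Pairing with $1,y,y^2$ shows that it has the form $y^4+m_5y^2+m_6y+c'$. Taking $\gamma=0$ gives $c'=0$.

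Now apply the relation to a meridian of the unknotted sphere in $S^4$, for which $d_0=2$. With one dot the sphere evaluates to $0$, and with two dots to $1$. So with four dots it evaluates to $m_5$. By (J3) this value has no constant term, and $c=0$.
\end{proof}

The polynomial $f$ has distinct roots. For each homomorphism $\rho\colon H_1(X\setminus\Sigma;\F)\to V$ we therefore have an idempotent insertion
\[
e_\rho=\prod_\gamma\frac{f(y_\gamma)}{w_3\,(y_\gamma+\rho(\gamma))},
\]
where $\gamma$ runs over a basis. These idempotents sum to $1$, and $y_\gamma e_\rho=\rho(\gamma)e_\rho$. They split $\bJ_\K(\cY)$ into summands $\bJ(\cY,\rho)$, and the map of a cobordism into maps $\bJ(\cX,\rho)$. If $\cX$ is cut in two along a connected bifold, then $e_\rho$ is the product of the idempotents of the two pieces.

The expression $e_\rho$ is homogeneous of degree zero. So for a coloring $\rho$ of a closed bifold, Proposition~\ref{prop:leading} gives
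\begin{equation}\label{eq:lower}
\bJ(\cX,\rho)=\wt(\cX,\rho)+\text{terms of lower degree}\ \in A[w_3^{-1}].
\end{equation}
In particular this element is nonzero. Applying this to a double shows that the relative invariant $[N,\rho]$ of every connected colored bifold $N$ with connected boundary is nonzero.

\begin{lemma}\label{lem:models}
Let $\cY$ be one of the bifolds
\[
S^3/H,\qquad (S^3/H)\#(S^3/H),\qquad S^1\times(S^2/H),
\]
where $H$ is an isotropy group, of order at most four in the last case. Then $\bJ(\cY,\rho)$ is one-dimensional if $\rho$ is a coloring, and zero otherwise.
\end{lemma}
\begin{proof}
Every coloring extends over $D^4/H$, over a boundary sum of two copies of it, or over $S^1\times(D^3/H)$, respectively. So its summand is nonzero. By Proposition~\ref{prop:borel}(1), it suffices to bound $\dim\Js(\cY)$ by the number of colorings.

The singular set of $S^3/H$ is empty, a circle, a theta graph or a tetrahedron. The critical sets are a point, $\R P^2$, and in the last two cases the flag manifold $SO(3)/V$. They have Morse functions with $1,3,6,6$ critical points, and these are the numbers of colorings. Connected sums are covered by (J2).

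For $S^1\times(S^2/H)$ the numbers of colorings are $4,12,24$. The critical set is $SO(3)$ for $H=1$. For $H=\Z/2$ it is the disjoint union of a circle bundle over $\R P^2$ and a flag manifold. For $H=(\Z/2)^2$ it consists of four flag manifolds. These have Morse functions with $4$, $6+6$ and $24$ critical points. They are Morse--Bott: the cohomology $H^1(\Z\times H;\mathfrak{so}_3)$ is the space of invariant vectors, and each such vector gives a deformation of the holonomy around $S^1$. Now apply (J1).
\end{proof}

\begin{corollary}\label{cor:support}
For any cobordism, $\bJ(\cX,\rho)=0$ unless $\rho$ is a coloring. A condition $w_1(L)[\lambda]=\epsilon$ leaves $\bJ(\cX,\rho)$ unchanged if the flat connection $\rho$ satisfies it, and gives zero otherwise.
\end{corollary}
\begin{proof}
For the first claim, apply Proposition~\ref{prop:borel}(4) and Lemma~\ref{lem:models} to a ball around a point of a facet. For the second, take a neighborhood $N$ of $\lambda$. The condition acts as an idempotent on the line $\bJ(\partial N,\rho)$, so it acts by $0$ or $1$. The leading term for the double of $N$ shows which.
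\end{proof}

\subsection{Surgery}
Let $H$ be an isotropy group and $0\le p\le\min(n(H),3)$. A \emph{surgery of type $(H,p)$} replaces
\[
N=S^p\times(D^{4-p}/H)\qquad\text{by}\qquad N'=D^{p+1}\times(S^{3-p}/H),
\]
away from the base arc. We require the bifolds before and after to be connected. The surgery is \emph{colored} if their colorings are restrictions of a coloring of its trace.

\begin{lemma}\label{lem:surgery}
A colored surgery multiplies $\bJ(\cX,\rho)$ by a quotient of nonzero homogeneous elements of $A$.
\end{lemma}
\begin{proof}
The case $p=3$ is inverse to the case $(1,0)$, so assume $p\le2$. If $p=0$, enlarge both $N$ and $N'$ by a neighborhood of a nonsingular arc joining the two components of $N$. The common boundary is then one of the bifolds of Lemma~\ref{lem:models}. The two relative invariants are nonzero vectors in the same line. By Proposition~\ref{prop:borel}(4), the surgery multiplies the map by a scalar $c\in\K^\times$ that depends only on the colored pair $N,N'$. We may compute $c$ in any closed example.

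First, there are no lower terms in \eqref{eq:lower} for $S^4/H$ or $S^1\times S^3$. Indeed, in these cases the functions on the set of colorings are spanned by monomials of degree at most $d_0$, and only $\kappa=0$ contributes to those. For $S^4$ take the monomial $1$. For $H=\Z/2$, where $d_0=2$, take $1,u,u^2$. For the two larger groups, where $d_0=3$, take $u_1^iu_2^j$ with $i\le2$ and $j\le1$, the dots lying on adjacent facets. For $S^1\times S^3$ take $1,y,y^2,y^3$.

A surgery of type $(H,0)$ takes $(S^4/H)\#(S^4/H)$ to $(S^4/H)\#(S^1\times S^3)$, and every coloring of the pair $N,N'$ occurs in this example. This proves the lemma for $p=0$. For $p\ge1$, the coloring of the pair is determined by its restriction to $H$. Attach to $(S^4/H)\times[0,1]$ a cancelling pair of handles, of indices $p$ and $p+1$, along the stratum of $H$. We obtain a colored surgery of type $(H,p-1)$ that is undone by one of type $(H,p)$. The two scalars are inverse to each other, and the lemma follows by induction.
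\end{proof}

\begin{lemma}\label{lem:handles}
Let $W$ be a compact connected colored bifold with connected nonempty boundary $\cY$. The composite cobordism $\cY\to S^3\to\cY$, formed from punctured copies of $\overline W$ and $W$, can be turned into $\cY\times[0,1]$ by colored surgeries.
\end{lemma}
\begin{proof}
Triangulate a spine of $W$ so that the strata are subcomplexes, and thicken the simplices in order of dimension. We obtain sub-bifolds $W_0\subset\dots\subset W_m$, where $W_0$ is a nonsingular ball and the complement of $W_m$ is a collar of $\cY$. Each step attaches a handle $D^p\times(D^{4-p}/H)$ with $p\le\min(n(H),3)$. We may assume that $W_0$ touches the collar, so that the base arc misses the other handles.

Let $\cX_j$ be the double of $W\setminus\operatorname{int}W_j$ along $\partial W_j$, with the coloring pulled back from $W$. It is connected, since there are no 4-handles. Then $\cX_0$ is the given composite and $\cX_m$ is the product. In $\cX_j$ the next handle and its mirror image form a copy of $S^p\times(D^{4-p}/H)$. Surgery on this copy gives $\cX_{j+1}$.
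\end{proof}

\begin{theorem}\label{thm:formula}
For every closed connected 4-dimensional bifold $\cX$ and every monomial $z$,
\[
\bJ(\cX;z)=\sum_{\text{colorings }\rho}\wt(\cX,\rho)\,\rho(z).
\]
If conditions on $w_1(L)$ are imposed, the sum is over the colorings that satisfy them. In particular, the right-hand side of \eqref{eq:main} is a polynomial, and its constant term is $\Js(X,\Sigma)$.
\end{theorem}
\begin{proof}
Fix a coloring $\rho$, and apply Lemma~\ref{lem:handles} to the complement of a ball in $\cX$. By Lemma~\ref{lem:surgery}, the product of $\bJ(\cX,\rho)$ with the invariant of the oppositely oriented bifold is homogeneous. Both factors are nonzero elements of the graded domain $A[w_3^{-1}]$, so both are homogeneous. By \eqref{eq:lower}, $\bJ(\cX,\rho)=\wt(\cX,\rho)$. Sum over $\rho$, using Corollary~\ref{cor:support}. Formula \eqref{eq:main} then follows from \eqref{eq:iota}.
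\end{proof}

For $\Sigma\subset\R^3$, formula \eqref{eq:main} is the evaluation of \cite{KR21} at $E_1=0$. The equality of constant terms in this special case was predicted in \cite[Conjecture 8.10]{KM19b}.

\begin{theorem}\label{thm:rank}
For every closed connected 3-dimensional bifold $\cY$ and every coloring $\rho$, the space $\bJ(\cY,\rho)$ is one-dimensional. Thus the rank of $\bJ(\cY)$ is the number of colorings, and $\dim\Js(\cY)$ is at least this number.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:bounds}, $(\cY,\rho)$ bounds some $W$, and $[W,\rho]\neq0$. By Lemmas~\ref{lem:handles} and~\ref{lem:surgery}, the identity of $\bJ(\cY,\rho)$ factors through $\bJ_\K(S^3)=\K$. The last sentence follows from Corollary~\ref{cor:support} and Proposition~\ref{prop:borel}(1).
\end{proof}

\section{$SL(4)$ foams and their instanton evaluation}\label{sec:sl4}

\begin{definition}
For a simple web $\Gamma\subset\R^3$, let
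\[
J_4(\Gamma)\subset\Js(\cY(\Gamma))\qquad\text{and}\qquad\bJ_4(\Gamma)\subset\bJ(\cY(\Gamma))
\]
be the summands given by compatible connections. For a simple foam $F$, let $J_4(F)$ and $\bJ_4(F)$ be the maps that count compatible connections on $\cX(F)$, with an insertion $y_\gamma$ for each dot.
\end{definition}

These assignments are functors. Indeed, the double cover respects composition, and a product foam gives the projection to the compatible summand. Every thick edge of an intermediate web lies in a rung. So an arc in a thick facet of a composite foam is homologous, relative to the seams, to a sum of arcs lying in the two pieces. Hence a connection on the composite is compatible exactly when both of its restrictions are.

\begin{theorem}\label{thm:sl4}
\leavevmode
\begin{enumerate}
\item For every closed simple foam $F\subset\R^4$ one has $\bJ_4(F)=\tau(F)$, and $J_4(F)$ is the constant term of $\tau(F)$.
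\item For every simple web $\Gamma\subset\R^3$ one has $\rk_\Lambda\bJ_4(\Gamma)=t_4(\Gamma)\le\dim J_4(\Gamma)$.
\item For planar $\Gamma$, the state spaces $\tau_\F(\Gamma)$ and $\tau_\Lambda(\Gamma)$ are subquotients of $J_4(\Gamma)$ and $\bJ_4(\Gamma)$, respectively. On simple planar webs and simple foams in $\R^2\times[0,1]$, the functors $\tau_\K$ and $\bJ_4\otimes\K$ are isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
Cap off the ends of $\cX(F)$, so that $O\times[0,1]$ becomes an unknotted sphere $S_0$. By Theorem~\ref{thm:formula} and Proposition~\ref{prop:dictionary},
\[
\bJ_4(F)=\sum_cP(F,c)\prod_{k=1}^3X_k^{\iota_k-1},
\]
where $c$ runs over the colorings of $F$. By Lemma~\ref{lem:double} we may compute $\iota_k$ before the double points are removed.

The coloring $c$ defines a branched cover of $S^4$ with group $V\times\langle s\rangle$. The number $\iota_k$ is read from the part of its cohomology on which $V$ acts by the character of $L_k$. Let $\{i,j,k\}=\{1,2,3\}$. This character has two extensions to $V\times\langle s\rangle$. One is $-1$ exactly on the reflections of pigments $i,j$, and the other exactly on those of pigments $k,4$. They correspond to the double covers of $S^4$ branched along $F_{ij}$ and along $F_{k4}\sqcup S_0$. Applying \eqref{eq:iota} to both and adding gives
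\[
\iota_k-1=-\tfrac12\chi(F_{ij})-\tfrac14F_{ij}\cdot F_{ij}-\tfrac12\chi(F_{k4})-\tfrac14F_{k4}\cdot F_{k4}.
\]
Since $X_k=X_i+X_j=X_k+X_4$, this is \eqref{eq:tau}, and (1) is proved.

By Theorem~\ref{thm:rank} and Corollary~\ref{cor:support}, the rank of $\bJ_4(\Gamma)$ is the number of compatible colorings of $\cY(\Gamma)$. This number is $t_4(\Gamma)$. The inequality in (2) is Proposition~\ref{prop:borel}(3).

For (3), consider the submodule spanned by the classes of simple foams in $\R^2\times[0,1]$ that bound $\Gamma$. By (1) and Lemma~\ref{lem:simple}, any relation among these classes also holds in the state space, and these foams span the state space. So the submodule maps onto the state space, compatibly with foam maps. The discriminant $\prod_{i<j}(X_i+X_j)=w_3^2$ is nonzero in $\K$, so $\dim\tau_\K(\Gamma)=t_4(\Gamma)$ by \cite[Section 5.2]{KPRS23}. By (2), over $\K$ the submodule is the whole space and the surjection is an isomorphism.
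\end{proof}

\begin{example}
For a thin circle, $\cY=S^1\times S^2$. The critical set is $SO(3)=\R P^3$, the space of lines in $\R^4$, and $\dim J_4=4$. For the $112$ theta web one adds a small singular unknot, and $\dim J_4=4\cdot3=12$. Putting a defect on its rung gives $J_4=0$. These dimensions agree with $t_4$.
\end{example}

\section{Non-vanishing}\label{sec:nonvanishing}

\begin{definition}
Let $\Gamma\subset S^3$ be a simple web, and let $B$ be a ball whose boundary is transverse to $\Gamma$. We call $B$ \emph{odd} in either of two cases:
\begin{enumerate}
\item[(a)] $\partial B$ meets $\Gamma$ in a single point, which lies on a thick edge;
\item[(b)] $\partial B$ meets $\Gamma$ in at most two points, which lie on thin edges, and $B$ contains an odd number of defects.
\end{enumerate}
\end{definition}

For a link $K\subset Y$ and a function $\epsilon\colon\pi_0(K)\to\F$, let $\Js(Y,K)_\epsilon$ be the summand where $w_1(L)$ takes the values $\epsilon$. By the computation of $y_\gamma$ on a meridian, it is equivalent to say that the second Stiefel--Whitney class takes these values on the peripheral tori. The cobordisms used below are products near the tori that we keep track of, so they respect these summands. We use three known results.

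\begin{enumerate}
\item[(N1)] Consider three links that differ as a crossing and its two smoothings. Add to any one of them an edge joining its two local arcs. The resulting graph and the other two links form an exact triangle for $\Js$ \cite{KM16}.
\item[(N2)] Instanton homology is unchanged by cutting along two tori on which the bundle has odd second Stiefel--Whitney class and regluing crosswise. Here the determinant-one gauge group is enlarged, on both sides, by the classes dual to the tori \cite[Section 5]{KM11}; see also \cite[Proposition 4.1]{KM19b}.
\item[(N3)] Let $\hat Y$ be a closed irreducible 3-manifold, and let $\omega$ be a 1-cycle that meets an embedded torus an odd number of times. Then the framed instanton homology $I^\#(\hat Y;\omega)$ has positive rank. Indeed, $I_*(\hat Y)_\omega\neq0$ over $\mathbb C$, and the point class $\mu$ has only the eigenvalues $\pm2$ \cite[Theorem 7.21 and Corollary 7.2]{KM10}. The framed group is nonzero whenever $\mu^2-4$ has a kernel \cite[Theorem 1.3]{Sca15}.
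\end{enumerate}

\begin{proposition}\label{prop:irreducible}
Suppose that the exterior $M$ of $K\subset Y$ is irreducible, that no meridian of $K$ bounds a disk in $M$, and that the values of $\epsilon$ sum to zero. Then $\Js(Y,K)_\epsilon\neq0$.
\end{proposition}
\begin{proof}
If $K$ is empty, apply Theorem~\ref{thm:rank} to the trivial coloring. Assume that $K$ is nonempty.

We first reduce to the case $\epsilon\equiv1$. If $\epsilon(K_0)=0$ for some component $K_0$, add a meridian $m$ of $K_0$ to the link, and give both $K_0$ and $m$ the value $1$. Both smoothings of a crossing between $K_0$ and $m$ give back $K$. By (N1), $K\cup m$ lies in an exact triangle with $K$ and the graph obtained from $K$ by inserting a bigon. That graph lies in an exact triangle with $K$ and the split union of $K$ with an unknot. In both triangles keep the values of $\epsilon$ fixed on the components other than $K_0$. For the link $K$ they determine the value on $K_0$, since the peripheral tori together bound. By (J2), the vanishing of $\Js(Y,K)_\epsilon$ would force the vanishing of the new summand for $K\cup m$.

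The new exterior is the union of $M$ with the product of a pair of pants and a circle, the circle being the meridian of $K_0$. It is irreducible because this meridian bounds no disk in $M$. So we may assume that $\epsilon\equiv1$. Then $M$ has a positive even number of boundary tori, which are incompressible because $M$ is irreducible and is not a solid torus.

Join the components of $K$ in pairs by arcs $\omega$. Glue the corresponding boundary tori of $M$ in pairs, taking meridians to longitudes and closing up $\omega$. The resulting closed manifold $\hat Y$ is irreducible, so $I^\#(\hat Y;\omega)$ is nonzero over $\F$ by (N3). We regard it as the homology of the connected sum of $\hat Y$ with a marked Hopf link. The functor $\Js$ has a naturally isomorphic definition with the same Hopf link in place of $\theta$ \cite[Section 2.2]{KM19a}.

Enlarging the gauge group by a finite 2-group $Q$ that acts freely preserves non-vanishing over $\F$; compare \cite[Section 7.1]{KM19b}. Indeed, the original complex is free over $\F[Q]$, so it has a finite filtration whose quotients are copies of the new complex. Enlarge first by the classes dual to the gluing tori. By (N2), the result is an instanton homology of $(Y,K,\omega)$ with the added Hopf link. The solid tori split off by the excision form further Hopf links in $S^3$, each with one-dimensional homology. Now enlarge to the gauge group used for $\Js$. We obtain a nonzero direct summand of $\Js(Y,K)_\epsilon$.
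\end{proof}

\begin{theorem}\label{thm:nonvanishing}
For a simple web $\Gamma\subset\R^3$, the space $J_4(\Gamma)$ is zero if and only if $\Gamma$ has an odd ball.
\end{theorem}
\begin{proof}
Write $\cY(\Gamma)=(Y,K)$, and let $M$ be the exterior of $K$. Suppose that $B$ is odd. We may assume that $\partial B$ misses $O$. In case (a), $\partial B$ lifts to a sphere that meets $K$ once, so there is no flat connection. In case (b), the preimage of $B$ in $M$ is bounded by spheres and by tori whose values of $\epsilon$ have odd sum. A flat bundle is trivial on spheres, so there is no compatible flat connection. In both cases $J_4(\Gamma)=0$.

Conversely, suppose that there is no odd ball. Assume that a meridian of some $K_e$ bounds a disk in $M$. By the equivariant loop theorem \cite{MY81}, there is such a disk that is either invariant under the covering involution or disjoint from its image. The involution acts as $-1$ on the homology of the peripheral torus, so it exchanges the sides of an invariant disk. A parallel copy of an invariant disk is thus disjoint from its image. In either case we get a disk that projects to an embedded disk in $S^3$. Together with a meridian disk of $e$, it forms a sphere meeting $\Gamma$ once. This is excluded by (a).

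By the equivariant sphere theorem \cite{MSY82}, there is an invariant system of disjoint spheres that cuts $M$ into punctured irreducible manifolds. Replace any sphere whose sides are exchanged by two parallel copies. The system then projects to disjoint spheres in $S^3$, each of which misses the rungs and meets $\Theta\sqcup O$ in zero or two points. Since (b) is excluded, each of these spheres has an even number of defects on either side. The total number of defects is even for the same reason. Hence every complementary region contains an even number of defects.

Each peripheral torus is invariant. So a piece of $M$ containing such a torus is the full preimage of a region, and the values of $\epsilon$ on that piece sum to zero. It follows that $(Y,K)$ is a connected sum of copies of $S^1\times S^2$ and of pairs that satisfy the hypotheses of Proposition~\ref{prop:irreducible}. By (J2), $J_4(\Gamma)\neq0$.
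\end{proof}

\begin{corollary}
A simple web in $\R^3$ admits a representation in $PO(4)$ as in Proposition~\ref{prop:dictionary} if and only if it has no odd ball.
\end{corollary}

A 4-regular graph becomes a simple web when each vertex is expanded to a rung with one defect. Suppose that the graph is planar and that at least four edges leave every set of vertices of odd cardinality. The corollary then assigns a line in $\R^4$ to each edge, so that the four lines at every vertex are mutually orthogonal. Guenin's theorem \cite{Gue} says that coordinate lines suffice. His proof uses the Four-Color Theorem, while the proof of the corollary does not.

\end{document}
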